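\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\xc}{\operatorname{xc}}

\title{Second moments show that some $0/1$ polytopes\\ have exponential extension complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rothvo{\ss} proved that for every $n$ some set $X\subseteq\{0,1\}^n$ has a convex hull of extension complexity $\Omega(2^{n/2}/\sqrt{n\log(2n)})$. We give a one-page proof that uses only Farkas' lemma and the pigeonhole principle. It lifts the points of $X$ to an extension and shows that the rounded matrix of second moments of the lifted points and their slacks determines $X$.

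The proof gives the slightly better bound $\Omega(2^{n/2}/\sqrt n)$, and $\Omega(2^{n/2}/n^{5/4})$ for matroid polytopes.
\end{abstract}

\section{Introduction}

A polytope with very many facets may be the projection of a polyhedron with few. When this happens for the convex hull of a set $X\subseteq\{0,1\}^n$, a small linear program optimizes over $X$. The least number of inequalities needed to describe such a polyhedron is the \emph{extension complexity} $\xc(\conv(X))$. In 2011, Rothvo{\ss}~\cite{Rot13} showed that it can be exponential: for every $n$ there is a set $X$ with
\begin{equation}\label{eq:source}
 \xc(\conv(X))\;\ge\;\Omega\big(2^{n/2}/\sqrt{n\log(2n)}\big).
\end{equation}

The reason to expect this is a count in the style of Shannon. There are $2^{2^n}$ sets $X$, while a formulation with $r\ge n$ inequalities is given by $O(r^2)$ coefficients. But the coefficients are arbitrary real numbers, so the formulations cannot be counted directly. The proofs in \cite{Rot13,BDP15,AKW18} first put the formulation into a well-conditioned form, using a subsystem or an ellipsoid of maximum volume. They then show that a small change of the coefficients does little harm.

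\subsection*{Our contribution}

We avoid both steps by recording data about the \emph{points} of the extension and discarding its coefficients. Lift each $x\in X$ to the extension, let $s_x$ be the vector of slacks of the lifted point, and form
\[
 G_X=\sum_{x\in X}w_xw_x^T,\qquad\text{where } w_x=(1,x,s_x).
\]
A point $a\in\{0,1\}^n\setminus X$ has Hamming distance at least $1$ from all of $X$. Farkas' lemma turns this inequality into a vector $u$ with small entries that is orthogonal to every $w_x$. Thus $u^TG_Xu=0$, whereas $u^TG_Yu\ge1$ for every set $Y$ that contains $a$. So different sets have noticeably different matrices, and $O(n)$ bits per entry suffice to tell them apart.

Section~\ref{sec:main} contains the whole proof. It needs no description of the facets of $\conv(X)$, no determinants and no volumes, and it removes the factor $\sqrt{\log(2n)}$ from~\eqref{eq:source}. Section~\ref{sec:matroid} derives the bound for matroid polytopes. We do not revisit the results of \cite{Rot13} on rational approximation and on complexity classes.

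\section{Related work}

The original proof \cite{Rot13} combines Yannakakis' factorization theorem \cite{Yan91}, a bound on the facet coefficients of $0/1$ polytopes, the choice of a subsystem of maximum volume, Cramer's rule, and an error analysis of the rounded subsystem. Bri\"et, Dadush and Pokutta \cite{BDP15} carried it over to semidefinite formulations.

The simplest earlier proof that we know is that of Averkov, Kaibel and Weltge \cite{AKW18}. They make the extension bounded, normalize it by its John ellipsoid, estimate how far its projection moves when the coefficients change, and finish with a packing argument. Their theorem also covers semidefinite formulations and other families of polytopes. For linear formulations of $0/1$ polytopes it gives $2^{n/2}/(9n)$, which is slightly less than~\eqref{eq:source}.

Another route goes through real algebraic geometry. Hrube\v{s} \cite{Hru20a} obtained $2^{\Omega(n)}$ from quantifier elimination. Hrube\v{s} and Talebanfard \cite{HT23} obtained $2^{n/3\cdot(1-o(1))}$ from sign patterns, even for all polytopes whose set of $0/1$ points is $X$. Black, Hertrich, Kober and Loho \cite{BHKL26} recently adapted Hrube\v{s}'s method to virtual extension complexity. Explicit examples give smaller bounds in terms of the dimension $n$, such as $2^{\Omega(\sqrt n)}$ for the correlation polytope \cite{FMPTW15,KW15} and $2^{\Omega(n/\log n)}$ for certain independent set polytopes \cite{GJW18}.

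Several of our ingredients are borrowed. The plan of counting rounded encodings is from \cite{Rot13}, as is the observation that nonnegativity bounds the multipliers once the slacks are scaled. Our use of Farkas' lemma is one direction of Yannakakis' argument \cite{Yan91}. The Hamming distance inequalities appear in this context in \cite{AKW18,Hru20b,HT23}. Describing a set by its moments, and not by the real coefficients that define it, is analogous to Chow's description of threshold functions by their first moments \cite{Cho61}. To our knowledge, the use of the matrix $G_X$ to count extended formulations is new.

\section{Preliminaries}

An \emph{extended formulation} of a polytope $P\subseteq\R^n$ consists of a polyhedron
\[
 Q=\{z\in\R^k \mid Cz\le c,\ Dz=e\}
\]
and a linear map $p:\R^k\to\R^n$ with $p(Q)=P$. All coefficients are arbitrary reals, and $Q$ may be unbounded. The \emph{size} of the formulation is the number of rows of $C$, and $\xc(P)$ is the minimum size. The only result we use is the affine form of Farkas' lemma.

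\begin{lemma}[Farkas; see {\cite[Cor.~7.1h]{Sch86}}]\label{lem:farkas}
Let $Q$ be as above and non-empty, and let $f$ be an affine function with $f\ge0$ on $Q$. Then there are a number $\lambda_0\ge0$ and a vector $\lambda\ge\mathbf 0$ such that $f(z)=\lambda_0+\lambda^T(c-Cz)$ for all $z\in Q$.
\end{lemma}

(The equations $Dz=e$ contribute no term because their slacks vanish on $Q$.) For $a\in\{0,1\}^n$, the affine function
\[
 d_a(x)=\|a\|_1+(\mathbf 1-2a)^Tx
\]
equals the Hamming distance between $a$ and $x$ whenever $x\in\{0,1\}^n$. We write $\|M\|_\infty$ for the largest absolute value of an entry of a matrix or vector $M$. Logarithms are binary.

\section{A lower bound for $0/1$ polytopes}\label{sec:main}

Fix integers $n\ge1$ and $r\ge0$, and put $m=n+r+1$. Let $\mathcal F_r$ be the family of non-empty sets $X\subseteq\{0,1\}^n$ with $\xc(\conv(X))\le r$.

For each $X\in\mathcal F_r$, fix an extended formulation $(Q,p)$ of $\conv(X)$ with exactly $r$ inequalities $Cz\le c$, padding with $0\le1$ if necessary. For each $x\in X$, pick a point $z_x\in Q$ with $p(z_x)=x$, and let $s_x=c-Cz_x\ge\mathbf 0$ be its slack vector. Multiplying the inequalities by positive numbers, we may assume that $\max_{x\in X}(s_x)_i\in\{0,1\}$ for $i=1,\dots,r$. Define the column vectors and the matrix
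\[
 w_x=(1,x,s_x)\in[0,1]^m,\qquad G_X=\sum_{x\in X}w_xw_x^T\in[0,2^n]^{m\times m}.
\]

\begin{lemma}\label{lem:apart}
If $X,Y\in\mathcal F_r$ are distinct, then $\|G_Y-G_X\|_\infty\ge 1/(nm)^2$.
\end{lemma}

\begin{proof}
By symmetry, assume that there is a point $a\in Y\setminus X$. We use primes for the vectors $s'_y,w'_y$ that belong to $Y$.

We have $d_a\ge1$ on $X$, hence on $\conv(X)$. Applying Lemma~\ref{lem:farkas} to the function $d_a(p(z))-1$ on the extension of $\conv(X)$ gives $\lambda_0\ge0$ and $\lambda\ge\mathbf 0$ with
\begin{equation}\label{eq:farkas}
 d_a(x)-1=\lambda_0+\lambda^Ts_x\qquad\text{for all }x\in X.
\end{equation}
The left side is at most $n-1$ and all terms on the right are nonnegative, so $\lambda_0\le n-1$. Likewise $\lambda_i\le n-1$ if $(s_x)_i=1$ for some $x\in X$. For every other $i$, the $i$th slack vanishes for all $x\in X$, and we may set $\lambda_i=0$. Hence the vector $u=(1+\lambda_0-\|a\|_1,\;2a-\mathbf 1,\;\lambda)\in\R^m$ satisfies $\|u\|_\infty\le n$, and
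\[
 u^T(1,x,s)=1-d_a(x)+\lambda_0+\lambda^Ts\qquad\text{for all }x\in\R^n,\ s\in\R^r.
\]
By \eqref{eq:farkas}, $u^Tw_x=0$ for all $x\in X$. On the other hand, $u^Tw'_a\ge1$, because $d_a(a)=0$ and $s'_a\ge\mathbf 0$. Therefore
\[
 1\;\le\;\sum_{y\in Y}(u^Tw'_y)^2-\sum_{x\in X}(u^Tw_x)^2\;=\;u^T(G_Y-G_X)u\;\le\;(nm)^2\,\|G_Y-G_X\|_\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge1$ there is a set $X\subseteq\{0,1\}^n$ with
\[
 \xc(\conv(X))\;\ge\;\frac{2^{n/2}}{\sqrt{8n}}-n-1.
\]
More generally, every non-empty family $\mathcal H$ of non-empty subsets of $\{0,1\}^n$ has a member $X$ with $\xc(\conv(X))\ge\sqrt{\log|\mathcal H|/(4n)}-n-1$.
\end{theorem}

\begin{proof}
Let $r=\max_{X\in\mathcal H}\xc(\conv(X))$ and $m=n+r+1$. We must show that $\log|\mathcal H|\le4nm^2$. As $\log|\mathcal H|\le2^n$, we may assume that $m^2\le2^n$.

Map each $X\in\mathcal H$ to the matrix $\lfloor(nm)^2G_X\rfloor$, rounded entry by entry. This map is injective by Lemma~\ref{lem:apart}. Each of the $m^2$ entries is a nonnegative integer of size at most $2^nn^2m^2\le 4^nn^2<2^{4n}$. Hence $|\mathcal H|\le2^{4nm^2}$, as required.

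For the first statement, let $\mathcal H$ consist of all non-empty subsets of $\{0,1\}^n$, so that $\log|\mathcal H|=\log(2^{2^n}-1)\ge2^{n-1}$.
\end{proof}

Thus the maximum extension complexity is $\Omega(2^{n/2}/\sqrt n)$, which implies \eqref{eq:source}. (The finitely many small $n$ affect only the constant, since $\xc([0,1]^n)\ge1$.) Taking for $\mathcal H$ the non-empty sets that violate the first bound of the theorem shows that there are fewer than $2^{2^{n-1}}$ of them. So almost all $0/1$ polytopes satisfy that bound.

\section{A lower bound for the polytopes of matroids}\label{sec:matroid}

A \emph{matroid} on $[n]=\{1,\dots,n\}$ is a non-empty family $\mathcal I$ of subsets of $[n]$ that is closed under taking subsets and has the exchange property: if $I,J\in\mathcal I$ and $|I|<|J|$, then $I\cup\{j\}\in\mathcal I$ for some $j\in J\setminus I$. Its polytope $P(\mathcal I)$ is the convex hull of the characteristic vectors of the members of $\mathcal I$. The next statement removes a logarithmic factor from the matroid bound in \cite{Rot13}. As in that paper, all one needs is that there are many matroids. For completeness we include the standard construction, which goes back to Knuth \cite{Knu74} and to Graham and Sloane \cite{GS80}.

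\begin{corollary}
There are matroids $\mathcal I_n$ on $[n]$ with $\xc(P(\mathcal I_n))=\Omega(2^{n/2}/n^{5/4})$.
\end{corollary}

\begin{proof}
Let $n\ge2$ and $k=\lfloor n/2\rfloor$. Sort the $k$-subsets of $[n]$ by the sum of their elements modulo $n$, and let $\mathcal C$ be a largest class. Then $|\mathcal C|\ge\binom nk/n=\Omega(2^n/n^{3/2})$.

For each $\mathcal N\subseteq\mathcal C$, the sets of size at most $k$ that are not in $\mathcal N$ form a matroid. Indeed, only the exchange property for $|I|=k-1$ and $|J|=k$ needs checking. If $I\subset J$, then $J$ itself is the required set. Otherwise $J\setminus I$ contains two elements $j\ne j'$. The sets $I\cup\{j\}$ and $I\cup\{j'\}$ have different sums modulo $n$, so one of them is not in $\mathcal N$.

This gives $2^{|\mathcal C|}$ different matroids. Apply Theorem~\ref{thm:main} to their sets of characteristic vectors.
\end{proof}

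\section{Limits of the argument}

Section~\ref{sec:main} never used the equality $p(Q)=\conv(X)$ in full. It needed only
\begin{equation}\label{eq:sandwich}
 X\;\subseteq\;p(Q)\;\subseteq\;\{x\in\R^n\mid d_a(x)\ge1\text{ for all }a\in\{0,1\}^n\setminus X\}.
\end{equation}
So the lower bound holds for these relaxations too, and for them it is tight up to a factor $O(\sqrt n)$. This follows from a construction of Hrube\v{s} and Talebanfard \cite{HT23}. Write points of $\{0,1\}^n$ as pairs $(\alpha,\beta)$ of lengths $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $Q$ consist of the pairs of probability vectors $(\mu_\alpha)$, $(\nu_\beta)$ with
\[
 \mu_\alpha+\sum_{\beta:\,(\alpha,\beta)\notin X}\nu_\beta\le1\quad\text{for all }\alpha,
 \qquad\text{and let}\qquad
 p(\mu,\nu)=\Big(\sum_\alpha\mu_\alpha\alpha,\ \sum_\beta\nu_\beta\beta\Big).
\]
This formulation has size $O(2^{n/2})$. Every point of $X$ is the image of a pair of unit vectors in $Q$. For $a=(\alpha,\beta)\notin X$ and $(\mu,\nu)\in Q$ we have $d_a(p(\mu,\nu))\ge(1-\mu_\alpha)+(1-\nu_\beta)\ge1$. Hence \eqref{eq:sandwich} holds, and any improvement of the exponent $n/2$ must use further valid inequalities of $\conv(X)$.

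\end{document}
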